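# A short proof that the Ultrapower Axiom implies GCH above a strongly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that the Ultrapower Axiom (UA) implies the Generalized Continuum Hypothesis above a supercompact cardinal. We give a short proof by counting ultrafilters. The count yields $2^{2^\lambda}\le 2^{\lambda^+}$. This inequality, applied at $\lambda$ and at $\lambda^+$, gives $2^\lambda=\lambda^+$ by Cantor's theorem. Only strong compactness is used. We also prove the local form of the theorem.

## 1. Introduction

**Theorem A (UA).** *If $\kappa$ is strongly compact, in particular if $\kappa$ is supercompact, then $2^\lambda=\lambda^+$ for every cardinal $\lambda\ge\kappa$.*

**Theorem B (UA).** *If $\delta$ is a cardinal with $\operatorname{cf}(\delta)\ge\kappa$ and $\kappa$ is $\delta^{++}$-strongly compact, then $2^\lambda=\lambda^+$ for every cardinal $\lambda$ with $\kappa\le\lambda\le\delta^{++}$.*

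### Previous work

Both statements are due to Goldberg. He proved them from supercompactness in [1]; see also [2] and [3, Chapter 6]. The proof in [1] assumes $2^\delta>\delta^+$ and has three stages.

1. Under UA, an ultrapower closed under $\lambda$-sequences contains every countably complete ultrafilter on an ordinal below $\lambda$.
2. A reflection argument of Solovay, using the critical point of a factor embedding, puts each subset of $\delta^{++}$ into the ultrapower by some normal fine ultrafilter on $P_\kappa(\delta)$.
3. An external ultrapower of a $\delta^+$-supercompactness ultrapower is identified with an ultrapower of $V$ that contains its own ultrafilter, which is impossible.

Solovay's theorem on singular cardinals [8] then completes the global result. The last two cardinals in the local result also use the linearity of the Mitchell order on normal fine ultrafilters [4]. The versions for strong compactness rely in addition on Goldberg's analysis of strong compactness under UA [5], which shows that the least strongly compact cardinal is supercompact. I know of no essentially different earlier proof.

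You [9] recently proved in ZFC that GCH below a strongly compact cardinal implies GCH everywhere. That result does not give Theorem A, where nothing is assumed about the continuum function below $\kappa$.

### What is new

The contribution is the proof. Let $u(\lambda)$ be the number of countably complete ultrafilters on $\lambda$. If UA holds, $\kappa$ is strongly compact and $\lambda^{<\kappa}=\lambda$, we show directly that
$$2^{2^\lambda}\le u(\lambda)\le 2^{\lambda^+}. \tag{$*$}$$
The lower bound is classical. The upper bound follows from Lemma 2, a covering analogue of stage 1 that holds for any countably complete fine ultrafilter.

The main observation is that two consecutive instances of $(*)$ imply $2^\lambda=\lambda^+$ in one line. This replaces stages 2 and 3. The proof of Theorem A uses no normal ultrafilters, Mitchell order, factor embeddings or external ultrapowers. It also reaches strongly compact cardinals without [5].

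Theorem A is proved in Section 3. Section 4 contains the two further lemmas needed for Theorem B. No consequence of UA is quoted without proof.

## 2. Conventions and classical facts

We work in ZFC. A *measure* is a countably complete ultrafilter, possibly principal. The ultrapower embedding by a measure $D$ is $j_D:V\to M_D$. We abbreviate "almost every" to "a.e."

A *comparison* of measures $(D,W)$ is a pair of internal ultrapower embeddings $k:M_D\to N$ and $i:M_W\to N$ such that
$$k\circ j_D=i\circ j_W.$$
Here *internal* means that each embedding is the ultrapower by a measure belonging to its domain. So $k$ is definable with parameters over $M_D$, $i$ is definable with parameters over $M_W$, and $N\subseteq M_D\cap M_W$. **UA** asserts that every pair of measures has a comparison.

Write $P_\kappa(T)$ for the set of subsets of $T$ of size less than $\kappa$. An ultrafilter on $P_\kappa(T)$ is *fine* if each $t\in T$ belongs to a.e. $x$. A regular uncountable $\kappa\le\gamma$ is *$\gamma$-strongly compact* if $P_\kappa(\gamma)$ carries a fine $\kappa$-complete ultrafilter. In that case $\kappa$ is inaccessible, and $P_\kappa(T)$ carries such an ultrafilter whenever $|T|\le\gamma$. The cardinal $\kappa$ is *strongly compact* if this holds for all $\gamma\ge\kappa$. Every $\gamma$-supercompact cardinal is $\gamma$-strongly compact.

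Throughout, $\kappa$ is inaccessible and $\lambda\ge\kappa$ is a cardinal. Every member of $P_\kappa(\lambda^+)$ is bounded in $\lambda^+$, so
$$\lambda^{<\kappa}=\lambda\quad\text{implies}\quad |P_\kappa(\lambda^+)|=(\lambda^+)^{<\kappa}=\lambda^+.$$

An *$\omega$-club* in an ordinal of uncountable cofinality is an unbounded subset closed under suprema of increasing $\omega$-sequences. We use three classical theorems of ZFC.

**Fact 1 (Ulam).** *There is $f:\lambda^+\to\lambda$ such that $f[B]=\lambda$ for every $\omega$-club $B\subseteq\lambda^+$.*

Indeed, $\{\alpha<\lambda^+:\operatorname{cf}(\alpha)=\omega\}$ splits into $\lambda$ disjoint stationary sets [7, Chapter 8]. Let $f$ take the value $\xi$ on the $\xi$-th set.

**Fact 2 (Hausdorff's independent sets [6]).** *Suppose that $\lambda^{<\kappa}=\lambda$, that $\gamma\le2^\lambda$, and that $\kappa$ is $\gamma$-strongly compact. There are sets $X_\alpha\subseteq\lambda$, for $\alpha<\gamma$, such that every subset of $\gamma$ has the form $\{\alpha:X_\alpha\in D\}$ for some measure $D$ on $\lambda$. In particular, $u(\lambda)\ge2^\gamma$.*

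**Fact 3 (Solovay [8]).** *If $\kappa$ is $\lambda^+$-strongly compact, then $\lambda^{<\kappa}\le\lambda^+$.*

The short standard proofs of Facts 2 and 3 are recalled in the appendix.

## 3. Proof of Theorem A

Let $W$ be a measure on $I$, and let $s_x\subseteq\lambda$ for $x\in I$. Call a measure $D$ on $\lambda$ a *$W$-limit along $\langle s_x\rangle$* if there are sets $E_x\subseteq P(s_x)$, with $E_x$ a measure on $s_x$ for $W$-a.e. $x$, such that for all $X\subseteq\lambda$,
$$X\in D\iff X\cap s_x\in E_x\ \text{ for $W$-a.e. }x.$$
The sequence $\langle E_x\rangle$ determines $D$. Hence there are at most $\prod_{x\in I}2^{2^{|s_x|}}$ such limits.

The first lemma is a standard computation with derived ultrafilters; compare [1, §3].

**Lemma 1.** *Let $D$ be a measure on $\lambda$, let $(k,i)$ be a comparison of $(D,W)$, and let $s=[x\mapsto s_x]_W$. If $k([\mathrm{id}]_D)\in i(s)$, then $D$ is a $W$-limit along $\langle s_x\rangle$.*

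*Proof.* Put $a=k([\mathrm{id}]_D)$ and $E=\{Y\in P(s)\cap M_W:a\in i(Y)\}$. Since $i$ is internal, $E$ belongs to $M_W$ and is a measure on $s$ there. For $X\subseteq\lambda$,
$$X\in D\iff a\in k(j_D(X))=i(j_W(X))\iff j_W(X)\cap s\in E.$$
Write $E=[x\mapsto E_x]_W$ and apply Łoś's theorem. ∎

The next lemma is the only use of UA in the proof of Theorem A. The idea of pulling a set back through a comparison, and using the continuity of $j_D$ at $\lambda^+$, comes from [1, §3]. The use of stationary partitions in the study of ultrapowers goes back to Solovay [8].

**Lemma 2 (UA).** *Let $W$ be a fine measure on $P_\kappa(\lambda^+)$. There are sets $s_x\in P_\kappa(\lambda)$ such that every measure on $\lambda$ is a $W$-limit along $\langle s_x\rangle$.*

*Proof.* Take $f$ from Fact 1. For $x\in P_\kappa(\lambda^+)$, let $\bar x$ be the closure of $x$ in $\lambda^+$, so that $|\bar x|<\kappa$. Put $s_x=f[\bar x]$. The set $C=[x\mapsto\bar x]_W$ is closed in $j_W(\lambda^+)$, and it contains $j_W[\lambda^+]$ by fineness.

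Let $D$ be a measure on $\lambda$, and let $(k,i)$ be a comparison of $(D,W)$. Since $k$ is internal,
$$B=\{\beta<j_D(\lambda^+):k(\beta)\in i(C)\}$$
belongs to $M_D$. We check that in $M_D$ it is an $\omega$-club in $j_D(\lambda^+)$.

- *It is unbounded.* It contains $j_D[\lambda^+]$, because $k\circ j_D=i\circ j_W$. This set is cofinal in $j_D(\lambda^+)$, because every function from $\lambda$ to $\lambda^+$ is bounded.
- *It is $\omega$-closed.* The set $i(C)$ is closed, and $k$ preserves suprema of $\omega$-sequences in $M_D$.

By the choice of $f$ and the elementarity of $j_D$, some $\beta\in B$ satisfies $j_D(f)(\beta)=[\mathrm{id}]_D$. Applying $k$ gives
$$k([\mathrm{id}]_D)=i(j_W(f))(k(\beta))\in i\big(j_W(f)[C]\big)=i\big([x\mapsto s_x]_W\big).$$
Now apply Lemma 1. ∎

**Proof of Theorem A.**

*Step 1: the case $\lambda^{<\kappa}=\lambda$.* Apply Fact 2 with $\gamma=2^\lambda$, and Lemma 2 with any fine measure on $P_\kappa(\lambda^+)$. They give $(*)$:
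$$2^{2^\lambda}\le u(\lambda)\le\prod_{x\in P_\kappa(\lambda^+)}2^{2^{|s_x|}}\le\kappa^{\lambda^+}=2^{\lambda^+}.$$
Since $(\lambda^+)^{<\kappa}=\lambda^+$, the same holds with $\lambda^+$ in place of $\lambda$. If $2^\lambda\ge\lambda^{++}$, then
$$2^{2^{\lambda^+}}\le2^{\lambda^{++}}\le2^{2^\lambda}\le2^{\lambda^+},$$
contradicting Cantor's theorem. So $2^\lambda=\lambda^+$.

*Step 2: all $\lambda\ge\kappa$.* Argue by induction on $\lambda$. The induction hypothesis and the inaccessibility of $\kappa$ give $2^{<\lambda}=\lambda$.

If $\operatorname{cf}(\lambda)\ge\kappa$, then every member of $P_\kappa(\lambda)$ is bounded in $\lambda$. So $\lambda^{<\kappa}=\lambda$, and Step 1 applies. If $\operatorname{cf}(\lambda)<\kappa$, then Fact 3 gives
$$2^\lambda=(2^{<\lambda})^{\operatorname{cf}(\lambda)}\le\lambda^{<\kappa}\le\lambda^+.\qquad∎$$

## 4. The local theorem

Step 1 used $2^{\lambda^+}$-strong compactness. To manage with $\lambda^{++}$-strong compactness, we again apply Lemma 2 at $\lambda$ and at $\lambda^+$, but compare ordinals instead of cardinalities. The measure $U$ constructed below is modelled on the last stage of Goldberg's proof [1, §4].

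**Lemma 3 (UA).** *If $\lambda^{<\kappa}=\lambda$ and $\kappa$ is $\lambda^{++}$-strongly compact, then $2^\lambda=\lambda^+$.*

*Proof.* Fix fine $\kappa$-complete ultrafilters $W$ on $I=P_\kappa(\lambda^+)$ and $Z$ on $J=P_\kappa(\lambda^{++})$. We have $|I|=\lambda^+$ and $|J|=\lambda^{++}$. We first show that
$$j_U(\kappa)\le j_Z(\kappa)\quad\text{for every measure $U$ on a set of size }\lambda^+. \tag{1}$$

We may assume that $U$ is on $\lambda^+$. By Lemma 2 at $\lambda^+$, it is a $Z$-limit of measures $E_t$ on sets $r_t$ of size less than $\kappa$. For $\varphi:\lambda^+\to\kappa$, define
$$\varphi'(t)=[\varphi\restriction r_t]_{E_t}$$
for $Z$-a.e. $t$. This ordinal is less than $\kappa$, since $\kappa$ is inaccessible. If $\varphi_0<\varphi_1$ modulo $U$, then $\varphi_0'<\varphi_1'$ modulo $Z$. This proves (1).

Now suppose that $2^\lambda\ge\lambda^{++}$. Take $\langle X_t:t\in J\rangle$ from Fact 2, reindexed by $J$, and take $\langle s_x:x\in I\rangle$ from Lemma 2. The set
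$$S=\{(x,y):x\in I,\ y\subseteq s_x\}$$
has size $\lambda^+$. Define a measure $U$ on $S$ by
$$Y\in U\iff\big\{t\in J:\{x\in I:(x,X_t\cap s_x)\in Y\}\in W\big\}\in Z.$$

Let $\psi:J\to\kappa$. For each $\nu<\kappa$, choose a measure $D_\nu$ on $\lambda$ such that
$$X_t\in D_\nu\iff\psi(t)=\nu\qquad(t\in J).$$
Let $\langle E^\nu_x\rangle$ witness that $D_\nu$ is a $W$-limit along $\langle s_x\rangle$. Define $\psi^*:S\to\kappa$ by letting $\psi^*(x,y)$ be the least $\nu$ with $y\in E^\nu_x$, or $0$ if there is none.

Fix $t\in J$. By $\kappa$-completeness, for $W$-a.e. $x$ the set $X_t\cap s_x$ belongs to $E_x^{\psi(t)}$ and to no $E^\nu_x$ with $\nu<\psi(t)$. By fineness and $\kappa$-completeness, $\psi(t)+1\subseteq x$ for $W$-a.e. $x$. Hence
$$\psi^*(x,X_t\cap s_x)=\psi(t)<\operatorname{otp}(x)\quad\text{for $W$-a.e. }x. \tag{2}$$

By (2), if $\psi_0<\psi_1$ modulo $Z$, then $\psi_0^*<\psi_1^*$ modulo $U$. Also by (2), every $\psi^*$ lies, modulo $U$, below the function $h:S\to\kappa$ given by $h(x,y)=\operatorname{otp}(x)$. Therefore
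$$j_Z(\kappa)\le[h]_U<j_U(\kappa),$$
contradicting (1). ∎

The last lemma is a special case of Goldberg's bound on the number of measures. Its proof is essentially his argument that the Ketonen order is linear [3].

**Lemma 4 (UA).** *If $2^{<\lambda}=\lambda$, then $u(\lambda)\le(2^\lambda)^+$.*

*Proof.* For a measure $W$ on $\lambda$, let $F(W)$ be the set of $W$-limits along $\langle\alpha+1:\alpha<\lambda\rangle$. Since $2^{<\lambda}=\lambda$, we have $|F(W)|\le(2^\lambda)^\lambda=2^\lambda$.

Let $D,W$ be measures on $\lambda$, with comparison $(k,i)$. If $k([\mathrm{id}]_D)\le i([\mathrm{id}]_W)$, then $D\in F(W)$ by Lemma 1. Otherwise $W\in F(D)$, by symmetry.

Suppose that $u(\lambda)>(2^\lambda)^+$. Choose a set $\mathcal A$ of $(2^\lambda)^+$ measures on $\lambda$, and a measure $D$ on $\lambda$ outside $\bigcup_{W\in\mathcal A}F(W)$. Then $\mathcal A\subseteq F(D)$, contradicting $|F(D)|\le2^\lambda$. ∎

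**Proof of Theorem B.** The induction in Step 2 of Theorem A, with Lemma 3 in place of Step 1, gives GCH on $[\kappa,\delta]$.

Now take first $\lambda=\delta$ and then $\lambda=\delta^+$. In each case $\operatorname{cf}(\lambda)\ge\kappa$, and GCH has already been established on $[\kappa,\lambda]$. Thus $\lambda^{<\kappa}=2^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. Fact 2 with $\gamma=\lambda^+$, together with Lemma 4, gives
$$2^{\lambda^+}\le u(\lambda)\le\lambda^{++}.$$
So GCH holds at $\delta^+$ and at $\delta^{++}$. ∎

## Appendix: proofs of Facts 2 and 3

**Proof of Fact 2.** The set
$$H=\{(s,F):s\in P_\kappa(\lambda),\ F\subseteq P(s)\}$$
has size $\lambda$, so we may construct the sets and measures on $H$. Fix $T\subseteq P(\lambda)$ of size $\gamma$. For $t\in T$, put $X_t=\{(s,F)\in H:t\cap s\in F\}$.

Let $A\subseteq T$. For each $z\in P_\kappa(T)$, choose $s\in P_\kappa(\lambda)$ such that $t\mapsto t\cap s$ is injective on $z$, and put
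$$p(z)=(s,\{t\cap s:t\in z\cap A\}).$$
For $t\in z$, we have $p(z)\in X_t$ if and only if $t\in A$. So if $D$ is the image under $p$ of a fine measure on $P_\kappa(T)$, then $A=\{t:X_t\in D\}$. ∎

**Proof of Fact 3.** Let $j:V\to M$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda^+)$, and let $\rho=\sup j[\lambda^+]$. The set $[\mathrm{id}]$ contains $j[\lambda^+]$, is bounded in $j(\lambda^+)$, and has size less than $j(\kappa)$ in $M$. So $\rho<j(\lambda^+)$ and $\operatorname{cf}^M(\rho)<j(\kappa)$.

For each limit $\alpha<\lambda^+$ of cofinality less than $\kappa$, fix a club $c_\alpha\subseteq\alpha$ of size less than $\kappa$. Let $c=j(\langle c_\alpha\rangle)_\rho$. Both $c$ and $j[\lambda^+]$ are $\omega$-clubs in $\rho$, which has cofinality $\lambda^+$ in $V$. Hence $j^{-1}[c]$ is an $\omega$-club in $\lambda^+$. With $f$ as in Fact 1, it follows that $j[\lambda]\subseteq j(f)[c]$.

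For $a\in P_\kappa(\lambda)$ we have $j(a)=j[a]\subseteq j(f)[c]$. By elementarity, $a\subseteq f[c_\alpha]$ for some $\alpha$. Each $f[c_\alpha]$ has fewer than $\kappa$ subsets, so $\lambda^{<\kappa}=|P_\kappa(\lambda)|\le\lambda^+$. ∎
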